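\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mex}[thm]{Meta-Example}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Mimo}{Mimo}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\coker}{Coker}
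\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Coh}{Coh}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vi}{\mathtt{i}}
\newcommand{\vj}{\mathtt{j}}
\newcommand{\tors}{\mathsf{t}}

\begin{document}

\title[Monomorphism categories of arbitrary species]{Almost split sequences in monomorphism categories of arbitrary species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monomorphism category of a generalised species of Artin algebras on a locally bounded quiver is functorially finite and has almost split sequences, whatever the bimodules are. This removes the projectivity and dualisability hypotheses from a theorem of Gao, K\"ulshammer, Kvamme and Psaroudakis. We determine when these sequences come from a kernel functor. When the module categories are replaced by Hom-finite exact categories linked by exact adjoint functors, we give a necessary and sufficient condition for almost split sequences to exist, together with a formula for the translation. This settles two problems of Luo and Zhu. Finally, we prove that an almost split sequence over a preprojective algebra restricts to the direct sum of a split sequence and at most one almost split sequence over the path algebra.
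\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pairs consisting of a finitely generated module over an Artin algebra $A$ and a submodule form an exact category. Ringel and Schmidmeier \cite{RS08} proved three facts about it. It has almost split sequences, these are obtained by taking kernels from almost split sequences in the category of all homomorphisms, and the translation is $\Mimo\tau_A\operatorname{Cok}$. Their results were carried over to chains of submodules in \cite{XZZ14}, and the existence statement to all finite acyclic quivers in \cite{LZ13}. Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP19} then allowed the algebra to vary with the vertex, under strong conditions on the bimodules attached to the arrows. In this paper we determine which of these conditions are needed.

Let $Q$ be a locally bounded quiver, so that only finitely many paths start or end in each vertex. A \emphbf{generalised species} $\Lambda$ on $Q$ consists of Artin algebras $\Lambda_\vi$ for $\vi\in Q_0$ and finitely generated $\Lambda_{\vj}$-$\Lambda_\vi$-bimodules $\Lambda_\alpha$ for the arrows $\alpha\colon\vi\to\vj$. We write $\rep\Lambda$ for the category of families of modules $M_\vi\in\modu\Lambda_\vi$, almost all zero, with linear maps $\Lambda_\alpha\otimes M_{s(\alpha)}\to M_{t(\alpha)}$. These maps and their adjoints combine to
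\[
M_{\vi,\mathrm{in}}\colon\bigoplus_{t(\alpha)=\vi}\Lambda_\alpha\otimes M_{s(\alpha)}\to M_\vi
\quad\text{and}\quad
M_{\vi,\mathrm{out}}\colon M_\vi\to\bigoplus_{s(\alpha)=\vi}\Hom(\Lambda_\alpha,M_{t(\alpha)}).
\]
The full subcategory $\Mono(\Lambda)$ is defined by the injectivity of all $M_{\vi,\mathrm{in}}$, and $\Epi(\Lambda)$ by the surjectivity of all $M_{\vi,\mathrm{out}}$.

The main theorem \cite[Theorem 6.31]{GKKP19} provides almost split sequences in both categories when $\Lambda$ is a \emphbf{dualisable pro-species}. This means that each $\Lambda_\alpha$ is projective on the left and on the right, and that its two duals are isomorphic as bimodules. For a quiver with a single arrow, Xiong, Zhang and Zhang \cite[Theorem 1.1]{XZZ17} show that $\Mono(\Lambda)$ is always contravariantly finite, and that it has almost split sequences if $\Lambda_\alpha$ is projective on the right. The sequel \cite{GKKP23} constructs right approximations when the functors $\Lambda_\alpha\otimes-$ are exact and preserve injectives. Right projectivity makes $\Mono(\Lambda)$ closed under subobjects, so that left approximations exist automatically. Our first result needs no condition on the bimodules.

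\begin{theorem}[Theorem \ref{thm:species} and Proposition \ref{prop:cycles}]\label{thmA}
For every generalised species $\Lambda$ on a locally bounded quiver, $\Mono(\Lambda)$ and $\Epi(\Lambda)$ are functorially finite in $\rep\Lambda$ and have almost split sequences. In contrast, every finite quiver with an oriented cycle carries a dualisable pro-species whose monomorphism category does not have almost split sequences.
\end{theorem}

The new step is the construction of left approximations, which need not be surjective (Example \ref{ex:notsurjective}). The remaining parts of \cite[Theorem 6.31]{GKKP19} concern an analogue $\nu^-$ of the kernel functor. They rest on the fact that $\nu^-$ is a right adjoint with monic counit and image $\Mono(\Lambda)$. Here exactly one of the three conditions on the bimodules is needed. For the notion of a kernel functor, which includes $\nu^-$, see Definition \ref{def:kernel}.

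\begin{theorem}[Theorems \ref{thm:kernelexists} and \ref{thm:kernelimage}]\label{thmB}
Let $\Lambda$ be a generalised species on a finite acyclic quiver.
\begin{enumerate}[(i)]
\item $\Mono(\Lambda)$ is the essential image of a right adjoint functor from an abelian category to $\rep\Lambda$ with monic counit if and only if all $\Lambda_\alpha$ are projective on the right. In this case there is a kernel functor $\kappa\colon\modu\Gamma\to\rep\Lambda$ for some Artin algebra $\Gamma$.
\item Let $\delta$ be an almost split sequence in $\modu\Gamma$ ending in $B$, with $\kappa(B)$ not projective in $\Mono(\Lambda)$. Then $\kappa(\delta)$ is either split exact, or almost split with no additional split summand. All almost split sequences of $\Mono(\Lambda)$ arise in this way.
\end{enumerate}
\end{theorem}

Given the approximations of Section \ref{sec:species}, this follows from classical tilting theory and an argument of Hoshino \cite{Hos83}. The use of a cotilting module goes back to \cite{XZZ17} in the case of one arrow.

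We next replace module categories by Hom-finite exact categories. Following \cite{GKKP19}, we encode the arrows in an endofunctor $X$ of an exact category $\cC$, and let $\Mono(X)$ be the category of inflations $X(M)\to M$. For the quiver $\mathtt{1}\to\mathtt{2}$ with constant coefficients, Luo and Zhu \cite[Theorem A]{LZ24} obtain almost split sequences and the formula of Ringel and Schmidmeier. Their coefficient category is functorially finite in the module category of a dualising variety and has enough projectives and injectives. They raise the problems of treating arbitrary acyclic quivers, and of treating coefficients such as $\Coh(\mathbb{P}^1)$ which lack projectives and injectives. The following criterion answers both.

\begin{theorem}[Theorem \ref{thm:exact}]\label{thmC}
Let $\cC$ be a Hom-finite Krull--Schmidt exact category and let $Y\dashv X$ be exact, locally nilpotent endofunctors of $\cC$. The following are equivalent:
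\begin{enumerate}[(1)]
\item $\Mono(X)$ has almost split sequences.
\item $\cC$ has almost split sequences, and for each $C\in\cC$ there are an inflation from $X(C)$ to an injective object and a deflation from a projective object to $Y(C)$.
\end{enumerate}
In this case $\tau_{\Mono(X)}(M)\cong\Mimo\tau_\cC\,\nu(M)$ up to injective summands, where $\nu$ is the generalised cokernel functor.
\end{theorem}

In particular, the monomorphism category of $\Coh(\mathbb{P}^1)$ does not have almost split sequences. Theorem \ref{thmC} covers every Hom-finite instance of the abstract setting of \cite{GKKP19}, and it does not require $Y$ to be right adjoint to $X$. For dualisable pro-species a description of the translation was announced in \cite{GKKP19}, see also the introduction of \cite{LZ24}. We claim no priority for the formula in that case.

Our last result answers \cite[Question 7.10]{GKKP19} for Hom-finite categories. This includes the finite dimensional modules over the preprojective algebra of an acyclic quiver, the case singled out there.

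\begin{theorem}[Theorem \ref{thm:restriction} and Corollary \ref{cor:preprojective}]\label{thmD}
Let $\Lambda$ be a dualisable pro-species with preprojective algebra $\Pi(\Lambda)$. The restriction to $\rep\Lambda$ of an almost split sequence of $\Pi(\Lambda)$-modules of finite length is the direct sum of a split sequence and at most one almost split sequence.
\end{theorem}

Section \ref{sec:notation} fixes conventions and recalls an existence criterion for almost split sequences. Section \ref{sec:species} constructs the approximations and proves Theorem \ref{thmA}. Kernel functors and Theorem \ref{thmB} are the subject of Section \ref{sec:kernel}. In Section \ref{sec:exact} we extend the relative Nakayama functor to exact categories and prove Theorem \ref{thmC}. Section \ref{sec:preprojective} contains the proof of Theorem \ref{thmD}.

\section{Notation}\label{sec:notation}

We fix a commutative artinian ring $R$ with Matlis duality $D$. Algebras are Artin $R$-algebras and $R$ acts centrally on bimodules. \emph{All categories are essentially small, additive, $R$-linear, Hom-finite and idempotent complete}, hence Krull--Schmidt. All functors are $R$-linear.

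We use the following properties of exact categories \cite[Corollaries 3.2 and 3.6, Proposition 7.6]{Bue10}, together with their duals. If the outer maps of a morphism of conflations are inflations, then so is the middle one. In particular, a finite triangular matrix with inflations on the diagonal is an inflation. The $3\times3$ lemma holds. If $vu$ is an inflation, then so is $u$.

For $\xi\in\Ext^1_\cE(M,Z)$ we write $v\xi$ for its pushout along $v$ and $\xi u$ for its pullback along $u$. If $F\dashv G$ are exact functors with unit $\eta$ and counit $\varepsilon$, then the triangle identities show that
\begin{equation}\label{eq:ext}
\Ext^1(F(M),Z)\to\Ext^1(M,G(Z)),\qquad\xi\mapsto G(\xi)\eta_M,
\end{equation}
is bijective with inverse $\zeta\mapsto\varepsilon_ZF(\zeta)$. A morphism $v$ is \emphbf{injectively trivial} if $\Ext^1(-,v)=0$, or equivalently if it extends along every inflation. The quotient of $\cE$ by these morphisms is denoted by $\overline{\cE}$.

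We say that $\cE$ \emphbf{has right almost split sequences} if each indecomposable $M$ which is not projective in $\cE$ is the end term of an almost split sequence. Its first term is denoted by $\tau_\cE M$, and $\tau_\cE$ is extended additively, with value $0$ on projectives. If the dual condition also holds, then $\cE$ \emphbf{has almost split sequences}.

An object $L$ \emphbf{detects} a subfunctor $F\subseteq\Ext^1_\cE(M,-)$ if for each non-zero $\xi\in F(Z)$ there is $v\colon Z\to L$ with $v\xi\neq0$. This holds whenever $DF$ is a quotient of $\cE(-,L)$, since then every functional on $F(Z)$ has the form $\xi\mapsto\ell(v\xi)$ for a fixed $\ell\in DF(L)$. The next lemma is known; part (ii) is a variant of \cite[Theorem 2.4]{LNP13}.

\begin{lem}\label{lem:criterion}
Let $M$ be an indecomposable object of an exact category $\cE$.
\begin{enumerate}[(i)]
\item If an almost split sequence ends in $M$, then $D\Ext^1_\cE(M,-)\cong\overline{\cE}(-,\tau_\cE M)$.
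\item If $L$ detects a non-zero subfunctor $F$ of $\Ext^1_\cE(M,-)$, then an almost split sequence ends in $M$, and $\tau_\cE M$ is a summand of $L$.
\item A conflation whose deflation is right almost split is the direct sum of an almost split sequence and a sequence $L'\xrightarrow{1}L'\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Auslander--Reiten duality \cite[Theorem 2.7]{LNP13}. For (iii), pass to the right minimal version of the deflation and apply \cite[Lemma 6.14]{GKKP19}.

In (ii) we have $F(L)\neq0$. The radical of $\End(L)$ is nilpotent, so it annihilates some non-zero $\delta_0\in F(L)$. Choose a projection $\pi\colon L\to L'$ onto an indecomposable summand with $\delta:=\pi\delta_0\neq0$. If $u\colon L'\to Z$ is not a split monomorphism, then $vu\pi$ is radical for all $v\colon Z\to L$. Hence $vu\delta=0$ for all $v$, and so $u\delta=0$. Thus the inflation of $\delta$ is left almost split. Since $\End(M)$ is local, $\delta$ is almost split by \cite[Lemma 2.1]{LNP13}.
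\end{proof}

Let $X$ be an endofunctor of an exact category $\cC$. As in \cite{GKKP19}, the objects of $(X\Downarrow\Id)$ are objects $M\in\cC$ equipped with a morphism $h_M\colon X(M)\to M$. We use the same letter for an object and its underlying object. For $Z,W\in(X\Downarrow\Id)$ put
\[
\partial\colon\cC(Z,W)\to\cC(X(Z),W),\qquad\partial\psi=\psi h_Z-h_WX(\psi).
\]
The morphisms $Z\to W$ in $(X\Downarrow\Id)$ form the kernel of $\partial$. For $c\colon X(Z)\to W$ let $W\oplus_cZ$ be the object $W\oplus Z$ with structure map $\left(\begin{smallmatrix}h_W&c\\0&h_Z\end{smallmatrix}\right)$. Writing a section as $\binom{\psi}{1}$ shows that
\begin{equation}\label{eq:section}
W\oplus_cZ\to Z\text{ is a split epimorphism}\iff c\in\operatorname{Im}\partial.
\end{equation}
Let $\Mono(X)$ be the full subcategory of all $M$ for which $h_M$ is an inflation. We call $X$ \emphbf{locally nilpotent} if each object is annihilated by some power of $X$. In this case the forgetful functor has the left adjoint $f_!(C)=\bigoplus_{n\geq0}X^n(C)$. Its structure map is the inclusion of the summands with $n\geq1$, so $f_!(C)\in\Mono(X)$.

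Dually, an endofunctor $Y$ gives the category $(\Id\Downarrow Y)$ of morphisms $k_N\colon N\to Y(N)$ and the subcategory $\Epi(Y)$ where $k_N$ is a deflation. If $Y$ is locally nilpotent, then the forgetful functor has the right adjoint $f_*(C)=\bigoplus_{n\geq0}Y^n(C)$.

\section{Approximations for arbitrary species}\label{sec:species}

In this section we prove Theorem \ref{thmA}. Let $\Lambda$ be a generalised species on a locally bounded quiver $Q$. Let $\cC$ be the category of finitely supported families $(C_\vi)$ with $C_\vi\in\modu\Lambda_\vi$, and put $X(C)_\vj=\bigoplus_{t(\alpha)=\vj}\Lambda_\alpha\otimes C_{s(\alpha)}$. Then $X$ is right exact and locally nilpotent, $\rep\Lambda=(X\Downarrow\Id)$, and $\Mono(\Lambda)=\Mono(X)$. The category $\rep\Lambda$ consists of the modules of finite length over a locally bounded $R$-category, so it has almost split sequences \cite{AR74}.

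A short exact sequence $0\to M'\to M\to M''\to0$ in $\rep\Lambda$ gives, by the snake lemma, an exact sequence $\ker h_{M'}\to\ker h_M\to\ker h_{M''}$. Therefore $\Mono(\Lambda)$ is closed under extensions, and it is clearly closed under summands.

Right approximations are given by a version of the Mimo-construction of \cite{RS08,LZ13,GKKP23}. Since $X$ need not preserve injectives, we take a new injective envelope at each step, as is done for one arrow in \cite{XZZ17}.

\begin{prop}\label{prop:right}
For each $M\in\rep\Lambda$ there is an exact sequence $0\to J\to\widetilde M\xrightarrow{p}M\to0$ such that $J,\widetilde M\in\Mono(\Lambda)$ and $\Ext^1(Z,J)=0$ for all $Z\in\Mono(\Lambda)$. In particular, $p$ is a right $\Mono(\Lambda)$-approximation.
\end{prop}

\begin{proof}
Choose injective envelopes $e\colon X(M)\to J_0$ and $e_n\colon X(J_n)\to J_{n+1}$ in $\cC$. Each vertex in the support of $J_n$ is the end of a path of length $n+1$ starting in the support of $M$. Hence $J_n=0$ for large $n$. Let $J=\bigoplus_nJ_n$ with structure map given by the $e_n$, and let $\widetilde M=J\oplus_eM$. Both lie in $\Mono(\Lambda)$.

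Let $Z\in\Mono(\Lambda)$. Since $J$ is injective in $\cC$, each extension of $Z$ by $J$ has the form $J\oplus_cZ$ with $c=(c_n)$. Since $h_Z$ is a monomorphism, we can solve successively
\[
\psi_0h_Z=c_0,\qquad\psi_{n+1}h_Z=c_{n+1}+e_nX(\psi_n)
\]
for maps $\psi_n\colon Z\to J_n$. Then $c=\partial\psi$, and the extension splits by \eqref{eq:section}.
\end{proof}

A morphism from $M$ to an object of $\Mono(\Lambda)$ must annihilate $\ker h_M$ after applying $X$. When $X$ is not exact, this can be achieved by enlarging $M$ as well as by passing to a quotient. The following form of the equational criterion for the vanishing of a tensor accounts for both possibilities.

\begin{lem}\label{lem:kill}
Let $A$ be an Artin algebra, $U\in\modu A$, $W\in\modu A^{\op}$ and $x\in W\otimes_AU$. There is a morphism $u\colon U\to U'$ in $\modu A$ with $(1\otimes u)(x)=0$ such that every $v\colon U\to V$ with $(1\otimes v)(x)=0$ factors through $u$.
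\end{lem}

\begin{proof}
Write $W$ as the cokernel of a matrix $a=(a_{rs})\colon A^m\to A^n$. Then $W\otimes V=V^n/aV^m$, naturally in $V$. Represent $x$ by $(x_1,\dots,x_n)\in U^n$. Let $U'$ be obtained from $U$ by adjoining free generators $y_1,\dots,y_m$ and imposing the relations $x_r=\sum_sa_{rs}y_s$. Now $(1\otimes v)(x)=0$ holds precisely when the equations $v(x_r)=\sum_sa_{rs}z_s$ have a solution in $V$, that is, when $v$ factors through $U\to U'$.
\end{proof}

\begin{prop}\label{prop:left}
Each $M\in\rep\Lambda$ has a left $\Mono(\Lambda)$-approximation.
\end{prop}

\begin{proof}
Put $K=\ker h_M$. Let $d(M)$ be the maximal length of a path ending in the support of $K$, with $d(M)=-1$ if $K=0$. Assume $K\neq0$. By induction it is enough to find $\varphi\colon M\to M'$ with $d(M')<d(M)$ through which all morphisms from $M$ to $\Mono(\Lambda)$ factor.

For each arrow $\alpha$ choose finitely many $R$-generators of the projection of $K_{t(\alpha)}$ to $\Lambda_\alpha\otimes M_{s(\alpha)}$. The generators belonging to arrows starting in $\vi$ form a single element of $W\otimes M_\vi$, where $W$ is a finite sum of copies of the $\Lambda_\alpha$. Applying Lemma \ref{lem:kill} at each vertex gives a morphism $u\colon M\to U$ in $\cC$ such that:
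\begin{enumerate}[(a)]
\item $X(u)$ annihilates $K$;
\item every $v\colon M\to V$ in $\cC$ for which $X(v)$ annihilates $K$ factors through $u$;
\item $u_\vi$ is the identity unless there is an arrow from $\vi$ to the support of $K$.
\end{enumerate}
We define $M'_\vj$ and $\varphi_\vj$ by induction on the maximal length of a path ending in $\vj$. The module $X(M')_\vj$ and the map $X(\varphi)_\vj$ involve only vertices which have already been treated. Form the pushout
\[
\begin{tikzcd}[column sep=large]
X(M)_\vj\arrow{r}{u_\vj h_{M,\vj}}\arrow{d}[swap]{X(\varphi)_\vj}&U_\vj\arrow{d}{w_\vj}\\
X(M')_\vj\arrow{r}{h_{M',\vj}}&M'_\vj
\end{tikzcd}
\]
and set $\varphi_\vj=w_\vj u_\vj$. Each vertex in the support of $M'$ is the end of a path starting in the support of $U$. So $M'\in\rep\Lambda$, and $\varphi$ is a morphism of representations.

By the construction of pushouts of modules, $\ker h_{M',\vj}$ is the image of $\ker(u_\vj h_{M,\vj})$ under $X(\varphi)_\vj$. If $u_\vj$ is the identity, this is the image of $K_\vj$, which vanishes by (a) because $\varphi=wu$. Hence (c) gives $d(M')<d(M)$.

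Now let $\psi\colon M\to Z$ with $Z\in\Mono(\Lambda)$. Since $h_ZX(\psi)=\psi h_M$ and $h_Z$ is injective, $X(\psi)$ annihilates $K$. By (b) we have $\psi=vu$ for some $v$ in $\cC$. Suppose that maps $\psi'_\vi\colon M'_\vi\to Z_\vi$ with $\psi'_\vi\varphi_\vi=\psi_\vi$ have been defined at all predecessors of $\vj$. At the vertex $\vj$ we then have
\[
h_ZX(\psi')X(\varphi)=h_ZX(\psi)=vuh_M.
\]
The pushout yields $\psi'_\vj$ with $\psi'_\vj h_{M',\vj}=h_{Z,\vj}X(\psi')_\vj$ and $\psi'_\vj w_\vj=v_\vj$. Thus $\psi'$ is a morphism of representations with $\psi'\varphi=\psi$.
\end{proof}

\begin{ex}\label{ex:notsurjective}
Let $\Bbbk$ be a field and $A=\Bbbk[x]/(x^2)$. On $\mathtt{1}\xrightarrow{\alpha}\mathtt{2}$ take $\Lambda_\mathtt{1}=\Lambda_\mathtt{2}=A$ and $\Lambda_\alpha=\Bbbk$. The objects of $\Mono(\Lambda)$ are pairs $(M_\mathtt{1},M_\mathtt{2})$ with an embedding $M_\mathtt{1}/xM_\mathtt{1}\to M_\mathtt{2}$. For $M=(\Bbbk,0)$ the construction adjoins an element $y$ such that $xy$ generates $\Bbbk$. The resulting left approximation is the proper inclusion $(\Bbbk,0)\to(A,\Bbbk)$.
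\end{ex}

We now pass from approximations to almost split sequences by the method of Auslander and Smal{\o} \cite{AS81}.

\begin{thm}\label{thm:species}
Let $\Lambda$ be a generalised species on a locally bounded quiver.
\begin{enumerate}[(i)]
\item $\Mono(\Lambda)$ and $\Epi(\Lambda)$ are functorially finite and extension-closed in $\rep\Lambda$, and they have almost split sequences.
\item Let $\delta\colon0\to L\to E\to M\to0$ be an almost split sequence in $\rep\Lambda$, where $M$ lies in $\Mono(\Lambda)$ and is not projective there. Then $\delta=p\tilde\delta$ for a unique $\tilde\delta\in\Ext^1(M,\widetilde L)$, and $\tilde\delta$ is the direct sum of an almost split sequence in $\Mono(\Lambda)$ and a split sequence.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (ii). Choose $0\neq\xi\in\Ext^1(M,Z)$ with $Z\in\Mono(\Lambda)$. The deflation of $\xi$ factors through $E\to M$, so $\delta=v\xi$ for some $v\colon Z\to L$. Write $v=pv'$ and put $\tilde\delta=v'\xi$. By Proposition \ref{prop:right}, $\Ext^1(Z',p)$ is injective for all $Z'\in\Mono(\Lambda)$, which gives uniqueness. If $u\colon Z'\to M$ is not a split epimorphism, then $p\tilde\delta u=\delta u=0$, and so $\tilde\delta u=0$. Since $\tilde\delta\neq0$, Lemma \ref{lem:criterion}(iii) applies. In particular, $\Mono(\Lambda)$ has right almost split sequences.

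Functorial finiteness is Propositions \ref{prop:right} and \ref{prop:left}. Let $N\in\Mono(\Lambda)$ be indecomposable and not injective in $\Mono(\Lambda)$. Let $N'$ be the end term of the almost split sequence of $\rep\Lambda$ starting in $N$, and let $N'\to N''$ be a left approximation. By the dual of Lemma \ref{lem:criterion}(i), the restriction of $D\Ext^1(-,N)$ to $\Mono(\Lambda)$ is a non-zero quotient of $\Hom(N'',-)$. The dual of Lemma \ref{lem:criterion}(ii) gives an almost split sequence in $\Mono(\Lambda)$ starting in $N$.

Finally, the algebras $\Lambda_\vi^{\op}$ and the bimodules $\Lambda_\alpha$ form a generalised species $\Lambda^{\op}$ on $Q^{\op}$. Since $D\Hom(\Lambda_\alpha,V)\cong DV\otimes\Lambda_\alpha$, the duality $D\colon\rep\Lambda\to\rep\Lambda^{\op}$ takes $\Epi(\Lambda)$ to $\Mono(\Lambda^{\op})$. This proves the claims about $\Epi(\Lambda)$.
\end{proof}

The definition of $\Mono(\Lambda)$ makes sense for every finite quiver. The next result shows that oriented cycles cannot be allowed, even if one requires $X$ to be nilpotent.

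\begin{prop}\label{prop:cycles}
Let $R=\Bbbk$ be a field.
\begin{enumerate}[(i)]
\item Each finite quiver with an oriented cycle carries a dualisable pro-species $\Lambda$ such that $\Mono(\Lambda)$ does not have almost split sequences.
\item There are a finite dimensional algebra and an exact endofunctor $X$ of its module category such that $X^2=0$ and $\Mono(X)$ does not have almost split sequences.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF$ be an exact category containing an indecomposable $S$ and non-zero morphisms $\iota_n\colon S\to S_n$. Assume that for each $V\in\cF$ the map $\cF(\iota_n,V)$ vanishes for large $n$. Let $\Mor(\cF)$ be the category of morphisms of $\cF$ with the componentwise exact structure. The indecomposable $(S\to0)$ is not projective, because the deflation from $(S\xrightarrow{1}S)$ onto it does not split. Suppose that $g\colon(E_1\xrightarrow{e}E_2)\to(S\to0)$ is right almost split. The morphism $(1,0)\colon(S\xrightarrow{\iota_n}S_n)\to(S\to0)$ is not a split epimorphism, so it has a lift $(\varphi_1,\varphi_2)$ along $g$. For large $n$ we have $e\varphi_1=\varphi_2\iota_n=0$. Then $(\varphi_1,0)$ is a section of $g$, which is absurd. It remains to realise such a category $\Mor(\cF)$ in both cases. Let $A$ be the path algebra of $\bullet\to\bullet$.

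(i) Choose an oriented cycle without repeated vertices. Put $\Lambda_\vi=A$ for all $\vi$, $\Lambda_\alpha=A$ for the arrows of the cycle, and $\Lambda_\alpha=0$ otherwise. Injective maps around a cycle are bijective. Hence $\Mor(\cF)$ is a direct factor of $\Mono(\Lambda)$, where $\cF$ is the category of finite dimensional $\Bbbk[x^{\pm1}]$-modules. Take for $\iota_n$ the inclusion of the socle of $S_n=\Bbbk[x]/(x-1)^n$.

(ii) Define $X_0(V_1\xrightarrow{a}V_2)=(0\to V_1)$ on $\modu A$, and let $X$ act on $\Mor(\modu A)=\modu(A\otimes A)$ by $X_0$ in each component. Then $\Mono(X)=\Mor(\cF)$, where $\cF=\Mono(X_0)$ is the category of Kronecker modules $a,b\colon V_1\to V_2$ with $b$ injective. Let $S_n$ have $V_1=V_2=\Bbbk^n$, with $b=1$ and $a$ a nilpotent Jordan block, and let $\iota_n$ be the inclusion of $S=S_1$. The two components of a morphism from $S_n$ to $V\in\cF$ have the same kernel, and this kernel is stable under $a$. For $n>\dim V_1$ it is non-zero and therefore contains $\ker a$, as required.
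\end{proof}

\section{Kernel functors}\label{sec:kernel}

This section contains the proof of Theorem \ref{thmB}. We keep the notation of Section \ref{sec:species}.

\begin{defn}\label{def:kernel}
Let $\cB$ be an abelian category with a torsion pair whose torsion class is $\cT$ and whose torsion radical is $\tors$. A functor $\kappa\colon\cB\to\rep\Lambda$ is a \emphbf{kernel functor} if it has a left adjoint whose counit is isomorphic to the inclusion $\tors\to\Id$, and if it restricts to an equivalence of exact categories $\cT\to\Mono(\Lambda)$.
\end{defn}

For a dualisable pro-species, $\nu^-$ is a kernel functor with $\cB=\rep\Lambda$ and $\cT=\Epi(\Lambda)$, see \cite[Section 6]{GKKP19}.

\begin{thm}\label{thm:kernelexists}
Let $Q$ be finite and acyclic. The following are equivalent:
\begin{enumerate}[(1)]
\item Each $\Lambda_\alpha$ is projective as a right module.
\item There is a kernel functor $\modu\Gamma\to\rep\Lambda$ for some Artin algebra $\Gamma$.
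\item There are an abelian category $\cB$ and a functor $\kappa\colon\cB\to\rep\Lambda$ with essential image $\Mono(\Lambda)$ which has a left adjoint $\lambda$ with pointwise monic counit.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and write $\rep\Lambda=\modu T$, where $T$ is the tensor algebra of $\Lambda$. As $X$ is exact, $\Mono(\Lambda)$ is closed under submodules. It contains $T=f_!((\Lambda_\vi)_\vi)$ and hence all syzygies. Apply Proposition \ref{prop:right} to $M=DT$ and put $I=J\oplus\widetilde M$. Then $\Ext^1(Z,I)=0$ for all $Z\in\Mono(\Lambda)$. So $\Ext^1(I,I)=0$ and $I$ has injective dimension at most $1$. In view of the sequence $0\to J\to\widetilde M\to DT\to0$, the module $I$ is cotilting. An embedding of $Z\in\Mono(\Lambda)$ into $(DT)^n$ lifts to $\widetilde M^n$. Thus $\Mono(\Lambda)$ consists exactly of the modules cogenerated by $I$.

Let $W=DI$ and $\Gamma=\End_{T^{\op}}(W)$. By the theorem of Brenner and Butler, see \cite{HR82}, the $\Gamma$-modules generated by $W$ form a torsion class $\cT$. Moreover, the adjoint pair $W\otimes_T-\dashv\Hom_\Gamma(W,-)$ restricts to an equivalence of exact categories between $\cT$ and the modules cogenerated by $I$. Since $\Hom_\Gamma(W,B)=\Hom_\Gamma(W,\tors B)$, the counit is isomorphic to $\tors B\to B$. This proves (2), and (2) clearly implies (3).

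Assume (3). The image of the counit under $\kappa$ is monic and split epic, hence invertible. So the unit is invertible on $\Mono(\Lambda)$. For a morphism $\varphi$ in $\Mono(\Lambda)$ it follows that $\ker\varphi\cong\kappa(\ker\lambda(\varphi))$ lies in $\Mono(\Lambda)$. Let $j\colon U'\to U$ be a monomorphism in $\modu\Lambda_\vi$, and let $K$ be the kernel of $f_!(U)\to f_!(U/U')$. The monomorphism $X(K)\to K\to f_!(U)$ factors through $X(K)\to X(f_!(U))$, so the latter map is injective. As $K_\vi=U'$, this shows that $\Lambda_\alpha\otimes j$ is injective for all $\alpha$ starting in $\vi$. Hence $\Lambda_\alpha$ is flat, and therefore projective.
\end{proof}

The next result holds for all locally bounded quivers. For $\kappa=\nu^-$ it shows that the split summand in \cite[Theorem 6.31(iii)]{GKKP19} is always zero. The argument for (ii) is the one known for torsion classes of modules \cite{Hos83}.

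\begin{thm}\label{thm:kernelimage}
Let $\kappa\colon\cB\to\rep\Lambda$ be a kernel functor and let $\delta\colon0\to A\to E\xrightarrow{g}B\to0$ be an almost split sequence in $\cB$.
\begin{enumerate}[(i)]
\item If $B\notin\cT$, then $\kappa(\delta)$ is split exact.
\item If $B\in\cT$ is not projective in $\cT$, then $\kappa(\delta)$ is almost split in $\Mono(\Lambda)$.
\item If $B$ is a projective object of $\cT$, then $\kappa(A)=0$ and $\kappa(g)$ is right almost split in $\Mono(\Lambda)$.
\end{enumerate}
If $\cB$ has almost split sequences, then all those of $\Mono(\Lambda)$ are obtained from (ii).
\end{thm}

\begin{proof}
The functor $\kappa$ is left exact and inverts $\tors\to\Id$. If $B\notin\cT$, then $\tors B\to B$ factors through $g$, which gives (i). Now let $B\in\cT$. Then $\tors E\to B$ is right almost split in $\cT$.

Suppose that $\tors A\neq0$. Then $A\to A/\tors A$ is not a split monomorphism, so it annihilates $\delta$. Hence $\delta$ is the pushout of some non-zero $\delta'\in\Ext^1(B,\tors A)$. In particular $B$ is not projective in $\cT$, which proves (iii). The middle term of $\delta'$ is a torsion subobject of $E$ with quotient $A/\tors A$, so $\delta'=\tors(\delta)$. By Lemma \ref{lem:criterion}(iii) we can write $\tors A=A_1\oplus A_2$ and $\delta'=(\delta_1,0)$ with $\delta_1$ almost split in $\cT$. If $A_2\neq0$, then $A\to A/A_2$ annihilates $\delta$, so the monomorphism $A_1\to A/A_2$ annihilates $\delta_1$. This is impossible, because its cokernel $A/\tors A$ admits no non-zero morphism from $B$. Therefore $\tors(\delta)$ is almost split in $\cT$, and $\kappa(\delta)$ is almost split in $\Mono(\Lambda)$.

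To finish (ii), take $0\neq\xi\in\Ext^1(B,Z)$ with $Z\in\cT$. Then $\delta=v\xi$ for a non-zero $v\colon Z\to A$, so indeed $\tors A\neq0$. The last claim follows from (ii) and the uniqueness of almost split sequences.
\end{proof}

\section{Monomorphism categories of exact categories}\label{sec:exact}

In this section we prove Theorem \ref{thmC}. We work under the following hypothesis.

\begin{ass}\label{ass}
$\cC$ is an exact category, and $X$ and $Y$ are exact, locally nilpotent endofunctors of $\cC$ with an adjunction $Y\dashv X$. Its unit is denoted by $\eta$.
\end{ass}

The sequences which are conflations in $\cC$ make $(X\Downarrow\Id)$ and $(\Id\Downarrow Y)$ into exact categories. The subcategories $\cM:=\Mono(X)$ and $\Epi(Y)$ are closed under extensions and summands, and the functors $f_!$ and $f_*$ are exact.

\begin{mex}\label{mex}
Let $Q$ be locally bounded. Choose an exact category $\cA_\vi$ for each vertex, and for each arrow $\alpha\colon\vi\to\vj$ an exact functor $F_\alpha\colon\cA_\vi\to\cA_\vj$ with an exact left adjoint $G_\alpha$. On finitely supported families the functors
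\[
X(C)_\vi=\bigoplus_{t(\alpha)=\vi}F_\alpha(C_{s(\alpha)}),\qquad Y(C)_\vi=\bigoplus_{s(\alpha)=\vi}G_\alpha(C_{t(\alpha)})
\]
satisfy Assumption \ref{ass}. This includes the Hom-finite phyla of \cite{GKKP19}. If all $\cA_\vi$ equal $\cA$ and all $F_\alpha$ are the identity, we write $\Mono(Q,\cA)$ for $\Mono(X)$.

More generally, \cite[Assumption 2.1]{GKKP19} implies Assumption \ref{ass} for Hom-finite $\cC$. Indeed, a direct sum which exists in a Krull--Schmidt category has only finitely many non-zero terms.
\end{mex}

We first check that the relative Nakayama functor of \cite[Proposition 6.19]{GKKP19} is still available. The construction is taken from there. A morphism $f_!(C)\to f_!(C')$ is given by components $\varphi_n\colon C\to X^n(C')$ for $n\geq0$, and a morphism $f_*(C)\to f_*(C')$ by components $\psi_n\colon Y^n(C)\to C'$. The underlying morphisms in $\cC$ are triangular matrices with diagonal entries $X^n(\varphi_0)$ and $Y^n(\psi_0)$, respectively. Composition is given by
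\[
(\varphi'\varphi)_n=\sum_{a+b=n}X^a(\varphi'_b)\varphi_a,\qquad(\psi'\psi)_n=\sum_{a+b=n}\psi'_bY^b(\psi_a).
\]
These formulas correspond under the adjunctions $Y^n\dashv X^n$. We obtain an equivalence $\Theta$, with $\Theta f_!=f_*$, from the full subcategory $\mathcal P$ of the objects $f_!(C)$ to the full subcategory $\mathcal I$ of the objects $f_*(C)$.

\begin{prop}\label{prop:nu}
There is an equivalence of exact categories $\nu\colon\Mono(X)\to\Epi(Y)$ extending $\Theta$. For $M\in\Mono(X)$ and $N=\nu(M)$ there is a conflation
\begin{equation}\label{eq:coresolution}
M\to f_!(N)\xrightarrow{c}f_!(Y(N)),
\end{equation}
where $c$ has components $c_0=-k_N$, $c_1=\eta_N$, and $c_n=0$ for $n\geq2$.
\end{prop}

\begin{proof}
Let $d_M\colon f_!(X(M))\to f_!(M)$ have components $(-h_M,1,0,\dots)$. Together with the counit it forms a natural conflation
\begin{equation}\label{eq:resolution}
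f_!(X(M))\xrightarrow{d_M}f_!(M)\to M.
\end{equation}
Indeed, the composite is zero, the counit is the identity on the summand $M$, and $d_M$ followed by the projection to the other summands is unitriangular. So the sequence is split exact in $\cC$.

The diagonal entries $-Y^n(h_M)$ of $\Theta(d_M)$ are inflations. Hence $\Theta(d_M)$ is an inflation, and we define $\pi\colon f_*(M)\to\nu(M)$ to be its cokernel. The morphism $k_{\nu(M)}\pi=Y(\pi)k_{f_*(M)}$ is a deflation, so $\nu(M)\in\Epi(Y)$. The functor $\nu$ is exact by the $3\times3$ lemma. For $M\in\mathcal P$ the counit is a split epimorphism, so \eqref{eq:resolution} is a split sequence in $\mathcal P$. Applying $\Theta$ to it shows that $\nu|_{\mathcal P}\cong\Theta$.

Dually, each $N\in\Epi(Y)$ has a natural conflation $N\to f_*(N)\xrightarrow{d^N}f_*(Y(N))$, where $d^N$ has components $(-k_N,1,0,\dots)$. The morphism $c=\Theta^{-1}(d^N)$ is a deflation, and $\nu^-(N)=\ker c$ defines an exact functor $\Epi(Y)\to\Mono(X)$ extending $\Theta^{-1}$. The exact functor $\nu^-\nu$ is isomorphic to the identity on $\mathcal P$, hence on $\Mono(X)$ by \eqref{eq:resolution}. In the same way $\nu\nu^-\cong\Id$. The isomorphism $M\cong\nu^-(N)$ gives \eqref{eq:coresolution}.
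\end{proof}

By \eqref{eq:ext}, the functor $Y$ preserves projectives, and $X$ preserves injectives and injectively trivial morphisms. So $X$ induces an endofunctor of $\overline{\cC}$. We write $\overline{\cH}$ for the category $(X\Downarrow\Id)$ formed in $\overline{\cC}$. The following lemma is proved for abelian categories with enough injectives in \cite{GKKP23}.

\begin{lem}\label{lem:full}
Let $Z,L\in\cM$.
\begin{enumerate}[(i)]
\item If $X(Z)$ has an inflation to an injective object, then $\cM(Z,L)\to\overline{\cH}(Z,L)$ is surjective.
\item If $L$ is injective in $\cC$, then it is injective in $\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi\in\cC(Z,L)$ be such that $\partial\varphi$ is injectively trivial. Then $\partial\varphi$ factors through an injective object $I$. As $h_Z$ is an inflation, we can write $\partial\varphi=bah_Z$ with $a\colon Z\to I$ and $b\colon I\to L$. Now $\varphi-ba$ equals $\varphi$ in $\overline{\cC}$, and $\partial(\varphi-ba)=h_LX(b)X(a)$ factors through the injective object $X(I)$. After $n$ such steps we reach $\varphi'$ for which $\partial\varphi'$ factors through $X^n(I)$. This object is zero for large $n$.

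(ii) The object $X(L)$ is injective in $\cC$. So $f_*(X(L))$ is injective in $\Epi(Y)$ by \eqref{eq:ext}, and $f_!(X(L))$ is injective in $\cM$ by Proposition \ref{prop:nu}. The same holds for $f_!(L)$. Hence \eqref{eq:resolution} splits for $L$, and $L$ is a summand of $f_!(L)$.
\end{proof}

\begin{defn}\label{def:tau}
Assume that $\cC$ has right almost split sequences and that each $X(C)$ has an inflation to an injective object. Let $N\in\Epi(Y)$ and $U=\tau_\cC N$, and fix an isomorphism $D\Ext^1_\cC(N,-)\cong\overline{\cC}(-,U)$. By Yoneda's lemma, the dual of the natural transformation
\[
\Ext^1_\cC(N,X(-))\cong\Ext^1_\cC(Y(N),-)\xrightarrow{\xi\mapsto\xi k_N}\Ext^1_\cC(N,-)
\]
has the form $\varphi\mapsto h_UX(\varphi)$ for some $h_U\colon X(U)\to U$, which is unique in $\overline{\cC}$. This makes $\tau_\cC N$ an object of $\overline{\cH}$. Choose $e\colon X(U)\to J$ with $J$ injective such that $\binom{e}{h_U}$ is an inflation, and put
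\[
\Mimo\tau_\cC N=f_!(J)\oplus_eU\in\Mono(X).
\]
\end{defn}

The projection $\Mimo\tau_\cC N\to\tau_\cC N$ is an isomorphism in $\overline{\cH}$. We do not require $e$ to be minimal, since the next result holds for every choice. For $\Mono(Q,\cA)$, the object $\tau_\cC N$ is obtained by applying $\tau_\cA$ to each object and each map of the representation $N$.

\begin{prop}\label{prop:sufficient}
Under the hypotheses of Definition \ref{def:tau}, the category $\cM$ has right almost split sequences. If $M\in\cM$ is indecomposable and not projective, then $\Mimo\tau_\cC\,\nu(M)$ is the direct sum of $\tau_\cM M$ and an injective object of $\cM$.
\end{prop}

\begin{proof}
Put $N=\nu(M)$, $U=\tau_\cC N$ and $L=\Mimo\tau_\cC N$. For $Z\in\cM$ and $C\in\cC$, the isomorphism \eqref{eq:ext} identifies $\Ext^1_\cC(C,Z)$ with $\Ext^1_\cM(f_!(C),Z)$. It sends $\xi$ to the pushout of $f_!(\xi)$ along the counit. In $\cC$, this pushout restricts to $\xi$ on the summand $C$ and to $h_ZX(\xi)$ on the summand $X(C)$. Therefore \eqref{eq:coresolution} gives a natural exact sequence
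\[
\Ext^1_\cC(Y(N),Z)\xrightarrow{\theta}\Ext^1_\cC(N,Z)\to\Ext^1_\cM(M,Z),\qquad\theta(\xi)=h_ZX(\xi)\eta_N-\xi k_N.
\]
So $F=\coker\theta$ is a subfunctor of $\Ext^1_\cM(M,-)$. Identify the first term with $\Ext^1_\cC(N,X(Z))$ by $\xi\mapsto X(\xi)\eta_N$. By the definition of $h_U$, the dual of $\theta$ becomes
\[
\overline{\cC}(Z,U)\to\overline{\cC}(X(Z),U),\qquad\varphi\mapsto\varphi h_Z-h_UX(\varphi).
\]
Its kernel is $\overline{\cH}(Z,U)$. Hence $DF\cong\overline{\cH}(-,L)$, which is a quotient of $\cM(-,L)$ by Lemma \ref{lem:full}(i).

Suppose that $N$ were projective in $\cC$. Then $f_!(Y(N))$ and $f_!(N)$ would be projective in $\cM$, and so would $M$ by \eqref{eq:coresolution}. Thus $U\neq0$ in $\overline{\cC}$, and the identity of $L$ shows that $F\neq0$. By Lemma \ref{lem:criterion}(ii) an almost split sequence ends in $M$.

By Lemma \ref{lem:criterion}(i), the functor $DF$ is now a quotient of $\cM(-,\tau_\cM M)$. The latter has a unique maximal subfunctor, so $DF$ is indecomposable. Write $L=\bigoplus_rL_r$ with $L_r$ indecomposable. Then $DF\cong\bigoplus_r\overline{\cH}(-,L_r)$, so exactly one summand, say $L_1$, is non-zero in $\overline{\cC}$. The others are injective in $\cM$ by Lemma \ref{lem:full}(ii). Finally $DF$ is a quotient of $\cM(-,L_1)$, and Lemma \ref{lem:criterion}(ii) gives $L_1\cong\tau_\cM M$.
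\end{proof}

Conversely, almost split sequences in $\cM$ produce injective objects in $\cC$.

\begin{prop}\label{prop:necessary}
If $\cM$ has right almost split sequences, then so does $\cC$, and $X(\tau_\cC C)$ has an inflation to an injective object for each $C\in\cC$.
\end{prop}

\begin{proof}
Let $C$ be indecomposable and not projective, and put $L=\tau_\cM f_!(C)$. By Lemma \ref{lem:criterion}(i), $L$ detects $\Ext^1_\cM(f_!(C),-)$. In view of \eqref{eq:ext} this says:
\begin{itemize}
\item[$(*)$] for $Z\in\cM$ and $0\neq\xi\in\Ext^1_\cC(C,Z)$ there is $v\in\cM(Z,L)$ with $v\xi\neq0$.
\end{itemize}
Each $V\in\cC$ is a summand of the underlying object of $f_!(V)$. So $L$ detects $\Ext^1_\cC(C,-)$ on $\cC$, and Lemma \ref{lem:criterion}(ii) gives an almost split sequence $\delta\in\Ext^1_\cC(C,U)$.

For an inflation $i\colon X(U)\to V$ let $S_i\subseteq\cC(X(U),L)$ be the $R$-submodule of morphisms which factor through $i$. We claim that $S_i$ contains an inflation. Give $U$ the zero structure map and consider $Z=f_!(V)\oplus_iU$, which lies in $\cM$. By $(*)$ there is $v\in\cM(Z,L)$ with $v|_U\,\delta\neq0$. As $\delta$ is almost split, $v|_U$ is a split monomorphism. Hence $v|_V\circ i=h_L\circ X(v|_U)$ is an inflation, which proves the claim.

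For two inflations $i$ and $i'$ starting in $X(U)$, the diagonal $i''$ of their pushout square is an inflation with $S_{i''}\subseteq S_i\cap S_{i'}$. Since $\cC(X(U),L)$ has finite length, there is a smallest $S_i$. By the claim we find an inflation $X(U)\to L$ which factors through every inflation starting in $X(U)$. Its left minimal version $j\colon X(U)\to I$ is an inflation with the same property. If $u\colon I\to V$ is any inflation, then $j=ruj$ for some $r$, and $ru$ is invertible by minimality. So $u$ splits, and $I$ is injective.
\end{proof}

\begin{thm}\label{thm:exact}
Under Assumption \ref{ass}, conditions (1) and (2) of Theorem \ref{thmC} are equivalent. If they hold and $M\in\Mono(X)$ is indecomposable and not projective, then $\tau_{\Mono(X)}M$ is the unique non-injective indecomposable summand of $\Mimo\tau_\cC\,\nu(M)$.
\end{thm}

\begin{proof}
Assumption \ref{ass} also holds for $\cC^{\op}$, with the roles of $X$ and $Y$ interchanged. By Proposition \ref{prop:nu} we have $\Mono(Y^{\op})=\Epi(Y)^{\op}\simeq\cM^{\op}$. So Propositions \ref{prop:sufficient} and \ref{prop:necessary} apply to $\cM^{\op}$ as well.

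If (2) holds, then Proposition \ref{prop:sufficient} for $\cM$ and $\cM^{\op}$ gives (1) and the formula. If (1) holds, then Proposition \ref{prop:necessary} for $\cM$ and $\cM^{\op}$ shows that $\cC$ has almost split sequences. An indecomposable $U\in\cC$ is therefore either injective or of the form $\tau_\cC C$. In the first case $X(U)$ is injective, and in the second it has an inflation to an injective object by Proposition \ref{prop:necessary}. The statement about $Y$ is dual.
\end{proof}

\begin{cor}\label{cor:constant}
Let $\cA$ be an exact category and $Q$ a locally bounded quiver with at least one arrow. Then $\Mono(Q,\cA)$ has almost split sequences if and only if $\cA$ has almost split sequences, enough projectives and enough injectives.
\end{cor}

\begin{proof}
In Meta-Example \ref{mex}, each object of $\cA$ is a summand of a component of some $X(C)$, and of a component of some $Y(C)$. Now apply Theorem \ref{thm:exact}.
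\end{proof}

\begin{ex}
Let $\cA$ be the category of coherent sheaves on a smooth projective curve, for instance on $\mathbb{P}^1$. By Serre duality, $\cA$ has almost split sequences and no non-zero injective object. So $\Mono(Q,\cA)$ does not have almost split sequences once $Q$ has an arrow.
\end{ex}

Exactness of $Y$ cannot be omitted from Theorem \ref{thmC}. The functor $X$ of Proposition \ref{prop:cycles}(ii) has a left adjoint of square zero, induced by $(V_1\xrightarrow{a}V_2)\mapsto(\coker a\xrightarrow{1}\coker a)$. For this pair (2) holds and (1) fails. Proposition \ref{prop:cycles}(i) shows that local nilpotence cannot be omitted either.

\section{Restriction from the preprojective algebra}\label{sec:preprojective}

We deduce Theorem \ref{thmD} from a statement about arbitrary right exact endofunctors. The first step of the proof, which concerns relative projectivity, is familiar from restriction to subgroups, see \cite[Section 4.12]{Ben91}.

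\begin{thm}\label{thm:restriction}
Let $F$ be a right exact endofunctor of an abelian category $\cA$, and let $g^*\colon(F\Downarrow\Id)\to\cA$ be the forgetful functor. Let $\delta\colon0\to L\to E\to N\to0$ be an almost split sequence in $(F\Downarrow\Id)$. Then $g^*(\delta)$ is non-split if and only if $N$ is isomorphic to the free object $\bigoplus_{n\geq0}F^n(Z)$ on some $Z\in\cA$ which is annihilated by a power of $F$. In this case $g^*(\delta)$ is the direct sum of an almost split sequence ending in $Z$ and a split sequence.
\end{thm}

\begin{proof}
Assume that $g^*(\delta)$ does not split. A morphism to $N$ which has a section in $\cA$ cannot factor through $E\to N$, so it has a section in $(F\Downarrow\Id)$. By \eqref{eq:section}, the map
\[
\partial\colon\cA(N,W)\to\cA(F(N),W)
\]
is therefore surjective for every $W\in(F\Downarrow\Id)$. Taking $W=F(N)$ with zero structure map, we see that $h_N$ is a split monomorphism. Taking $W=N$ and using $\partial(1_N)=0$, we see that $\cA(F(N),N)$ has smaller length than $\cA(N,N)$. So $h_N$ is not invertible. Hence $N=Z\oplus F(N)$ in $\cA$ with $Z\neq0$, and $h_N$ is the inclusion of the second summand.

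Let $u\colon U\to Z$ be a morphism in $\cA$ which is not a split epimorphism. Put $\tilde U=U\oplus F(N)$ and $\tilde u=u\oplus1\colon\tilde U\to N$. Equip $\tilde U$ with the structure map $F(\tilde U)\xrightarrow{F(\tilde u)}F(N)\subseteq\tilde U$. Then $\tilde u$ is a morphism in $(F\Downarrow\Id)$ and is not a split epimorphism, so $\delta\tilde u=0$.

The case $U=0$ shows that $g^*(\delta)$ restricts to zero on $F(N)$. Thus $g^*(\delta)$ is the direct sum of $0\to F(N)\xrightarrow{1}F(N)$ and its restriction $\delta_Z\in\Ext^1_\cA(Z,L)$, and $\delta_Z\neq0$. The general case shows that $\delta_Zu=0$ for all $u$ as above. By Lemma \ref{lem:criterion}(iii), $\delta_Z$ is the direct sum of an almost split sequence and a split sequence.

Iterating the decomposition of $N$ gives $N=\bigoplus_{a<n}F^a(Z)\oplus F^n(N)$ for all $n$. As $\cA$ is Krull--Schmidt, $F^n(Z)=0$ for large $n$. For such $n$, both $\bigoplus_{a<n}F^a(Z)$ and $F^n(N)$ are subobjects of $N$ in $(F\Downarrow\Id)$. Since $N$ is indecomposable, it is free on $Z$. Note that $Z\cong\coker h_N$ is determined by $N$.

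Conversely, let $N$ be free on $Z$. If $E\to N$ had a section in $\cA$, then its restriction to $Z$ would extend to a section in $(F\Downarrow\Id)$. So $g^*(\delta)$ does not split.
\end{proof}

Now let $\cC$, $X$ and $Y$ be as in \cite[Assumption 2.1]{GKKP19}, with $\cC$ Hom-finite as always. Let $\cC^{\Pi(X)}$ be the category of modules over the preprojective monad, defined in \cite[Section 7]{GKKP19}. For a dualisable pro-species it is the category of $\Pi(\Lambda)$-modules of finite length.

\begin{cor}\label{cor:preprojective}
The restriction functor $g^*\colon\cC^{\Pi(X)}\to(X\Downarrow\Id)$ sends each almost split sequence to the direct sum of a split sequence and at most one almost split sequence.
\end{cor}

\begin{proof}
By \cite[Theorem 7.6]{GKKP19}, which extends a theorem of Ringel \cite{Rin98}, there are an endofunctor $\tau^-$ of $(X\Downarrow\Id)$ and an isomorphism $\cC^{\Pi(X)}\cong(\tau^-\Downarrow\Id)$ which identifies $g^*$ with the forgetful functor. The functor $\tau^-$ is a left adjoint by \cite[Lemma 6.22]{GKKP19}, hence right exact. So Theorem \ref{thm:restriction} applies.
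\end{proof}

Theorem \ref{thmA} identifies the finite quivers on which every species has almost split sequences in its monomorphism category. It leaves open what happens for an individual species on the other quivers.

\begin{q}
For which dualisable pro-species on a finite quiver with oriented cycles does the category of monomorphic representations of finite length have almost split sequences?
\end{q}

\end{document}
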